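\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Balancing spanning trees in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite graph with $k$ edge-disjoint spanning trees has $k$ such trees whose degrees agree at every vertex up to a constant depending only on $k$. H\"orsch asked whether an infinite union of two spanning trees can be balanced in the same way. We show that it cannot, even if it is planar and one-ended. The failure occurs for every $k\ge 2$ and in graphs of arbitrarily high connectivity: one tree can be forced to have leaves at vertices of maximum degree. It is also shown that one spare tree removes the obstruction. Every locally finite graph with $k+1$ edge-disjoint spanning trees has $k$ edge-disjoint spanning trees that are balanced, and the constant exceeds the finite one by at most four.
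\end{abstract}

\section{Introduction}

The theorem of Tutte \cite{Tutte} and Nash-Williams \cite{NashWilliams} determines when a finite graph has $k$ edge-disjoint spanning trees. It does not say how these trees share the edges at a vertex, and one tree may take almost all of them. Kriesell \cite{Kriesell} asked whether the trees can always be chosen to have nearly equal degrees. This was proved by H\"orsch \cite{Horsch}, and the constant for two trees was improved by Illingworth, Powierski, Scott and Tamitegama \cite{IPST}.

In this paper we consider the same question for infinite graphs. Degree conditions in a locally finite graph survive a compactness argument, but connectivity does not: a limit of spanning trees of finite approximations may be a forest with many infinite components. The difficulty is to reconnect these components without spoiling the degrees.

Our first main result is that this can be impossible. We construct a planar one-ended union of two spanning trees in which every decomposition into two spanning trees has leaves at vertices of maximum degree, and this maximum degree may be as large as we like (Theorem \ref{thm:planar}). The graph is a limit of finite graphs built by vertex additions. It has a vertex of degree two, so one might hope that a connectivity assumption excludes the phenomenon. A second inductive construction shows that it does not. For every $k\ge2$ and every $m$ there are $m$-connected unions of $k$ spanning trees with the same behaviour (Theorem \ref{thm:connected}).

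Our second main result is that $k+1$ edge-disjoint spanning trees in a locally finite graph always yield $k$ balanced ones (Theorem \ref{thm:spare}). A single spare tree is enough to reconnect all $k$ forests, after they have been prepared by a sequence of edge exchanges. Together the two results determine, for every $k\geq 2$, how many edge-disjoint spanning trees are needed to guarantee $k$ balanced ones: the number is $k$ for finite graphs and $k+1$ for locally finite graphs.

\subsection{Results in context}

The following is the finite theorem. Its first statement is due to H\"orsch, and the bound for two trees is due to Illingworth, Powierski, Scott and Tamitegama.

\begin{thm}[\cite{Horsch,IPST}]\label{thm:finite}
For every $k\ge2$ there is a constant $c_k=O(\log k)$ such that every finite graph with $k$ edge-disjoint spanning trees has edge-disjoint spanning trees $T_1,\dots,T_k$ with
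\[|d_{T_i}(v)-d_{T_j}(v)|\le c_k\]
for all vertices $v$ and all $i,j$. One may take $c_2=4$.
\end{thm}

H\"orsch \cite[Problem 4]{Horsch} asked whether there is an integer $c$ such that every infinite union of two edge-disjoint spanning trees can be decomposed into spanning trees $T_1,T_2$ with $|d_{T_1}(v)-d_{T_2}(v)|\le c$ for all $v$. Illingworth et al.\ \cite{IPST} gave a version of their theorem for countable graphs in which connectivity is relaxed to the requirement that each part meets every finite cut. This relaxation goes back to Tutte \cite{Tutte}. We answer H\"orsch's question in the negative, so some relaxation is unavoidable. We then take the relaxed statement as the starting point of our positive result.

The gap between the two notions of connectivity was exhibited by Aharoni and Thomassen \cite{AT}, who constructed highly connected locally finite graphs without two edge-disjoint spanning trees. Their method is to attach new pieces along every sufficiently long path, so that deleting the path isolates a piece. We use this idea in Section \ref{sec:connected}. Our pieces are not isolated by the deletion, since the graph has to remain a union of spanning trees. Instead their only remaining exits all lead to a single vertex.

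Theorem \ref{thm:finite} is the only result from the literature, beyond textbook graph theory, that our proofs require.

\subsection{Outline of paper}

Section \ref{sec:background} fixes notation and records what compactness gives. Section \ref{sec:planar} contains the planar counterexample, and Section \ref{sec:connected} contains the highly connected counterexamples for all $k$. In Section \ref{sec:spare} we prove that one spare tree suffices, and deduce a partition theorem for all countable graphs. Section \ref{sec:further} lists some related questions.

\section{Background}\label{sec:background}

\subsection{Graph theory conventions}

Graphs are simple and countable, and $k\ge2$ throughout. A spanning subgraph $F$ of $G=(V,E)$ is identified with its edge set, and $d_F(v)$ is the degree of $v$ in $F$. A graph is {\it locally finite} if all degrees are finite. It is {\it one-ended} if deleting any finite set of vertices leaves exactly one infinite component.

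For $W\subseteq V$, the {\it cut} $\delta_G(W)$ is the set of edges with exactly one end in $W$. The symmetric difference of two cuts is a cut. If $G$ is connected, then a spanning subgraph is connected if and only if it meets every non-empty cut of $G$.

A {\it factorization} of $G$ is a partition of $E$ into spanning trees. A graph with a factorization into $k$ trees is a {\it $k$-fold tree}, or a {\it double tree} when $k=2$. Subgraphs $F_1,\dots,F_k$ are {\it $c$-balanced} if, at every vertex, any two of their degrees either differ by at most $c$ or are both infinite. We write $c_k$ for any constant for which Theorem \ref{thm:finite} holds.

We will use two elementary facts. A complete graph on at least $2k$ vertices has $k$ edge-disjoint spanning trees. Adding a new vertex with at least $k$ neighbours preserves the existence of $k$ edge-disjoint spanning trees. A {\it vertex addition}, the first of Henneberg's moves \cite{Henneberg}, adds a new vertex with exactly two neighbours. It takes double trees to double trees.

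\subsection{Semi-trees}

Let $G$ be connected and locally finite. A {\it semi-tree} of $G$ is a spanning forest that meets every finite non-empty cut of $G$.

\begin{lem}\label{lem:determined}
Let $F$ be a semi-tree of $G$. If $D$ and $D'$ are finite cuts with $D\cap F=D'\cap F$, then $D=D'$.
\end{lem}

\begin{proof}
The finite cut $D\triangle D'$ is disjoint from $F$, so it is empty.
\end{proof}

The next statement is the compactness form of Theorem \ref{thm:finite}; compare \cite{IPST} for $k=2$. We include a proof of the version that we need.

\begin{prop}\label{prop:semi}
If a locally finite graph $G$ has $k$ edge-disjoint spanning trees, then it has $k$ edge-disjoint $c_k$-balanced semi-trees.
\end{prop}

\begin{proof}
Let $S_1\subseteq S_2\subseteq\cdots$ be non-empty finite sets with union $V$. The graph $G-S_n$ has finitely many components. Form a finite graph $G_n$ by keeping all edges with an end in $S_n$, and replacing each component $C$ of $G-S_n$ by a finite complete graph on at least $2k$ vertices that contains the neighbours of $S_n$ in $C$. Contracting these complete graphs gives the same multigraph as contracting the components of $G-S_n$ in $G$. This multigraph has $k$ edge-disjoint spanning trees, and hence so does $G_n$. By Theorem \ref{thm:finite} we may choose them to be $c_k$-balanced.

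Pass to a subsequence along which each edge of $G$ eventually lies always in the same tree, or always in none. Let $F_i$ be the set of edges that eventually lie in the $i$th tree. Cycles are finite and $G$ is locally finite, so the $F_i$ are edge-disjoint $c_k$-balanced forests.

Let $D=\delta_G(W)$ be finite and non-empty. Once $S_n$ contains the ends of all edges of $D$, each component of $G-S_n$ lies inside $W$ or outside it. Then $D$ is a cut of $G_n$, and each of the $k$ trees meets it. Since $D$ is finite, each $F_i$ meets it too.
\end{proof}

\section{A planar double tree that cannot be balanced}\label{sec:planar}

\subsection{The construction}

Let $t_1,t_2,\dots$ be positive integers. We start with the {\it rail}: take vertices $r_1,r_2,\dots$, and for each $n$ complete the pair $r_n,r_{n+1}$ to a copy of $K_4$ using two new vertices. Since $K_4$ is a double tree, so is the rail.

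Next we add {\it hubs} $z_1,z_2,\dots$ and, for each $n$,
\begin{enumerate}[(i)]
\item the edge $z_nz_{n+1}$,
\item a path $z_n,v_{n,1},\dots,v_{n,t_n},r_n$ with new interior vertices, called the $n$th {\it rim},
\item the {\it spokes} $v_{n,j}z_{n+1}$ for $1\le j\le t_n$.
\end{enumerate}
The resulting graph $L$ is locally finite, planar and one-ended (see Figure \ref{fig:planar}). Order the vertices outside the rail as
\[z_1,\ v_{1,1},\dots,v_{1,t_1},\ z_2,\ v_{2,1},\dots,v_{2,t_2},\ z_3,\dots\]
An edge from one of these vertices to a later one, or to the rail, is a {\it forward edge} of that vertex. Each vertex outside the rail has exactly two forward edges, and each edge outside the rail is a forward edge of exactly one vertex. Thus $L$ is formed by infinitely many vertex additions, of which there is a last but no first.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[>=stealth,
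 dot/.style={circle,fill,inner sep=1.4pt}]
\foreach \n in {1,2,3,4}{
 \node[dot,label=above:$z_{\n}$] (z\n) at (2.4*\n,3.2) {};
 \node[dot,label=below:$r_{\n}$] (r\n) at (2.4*\n,0) {};
}
\foreach \n/\p in {1/2,2/3,3/4}{
 \foreach \j in {1,2,3}{
  \node[dot] (v\n\j) at (2.4*\n,3.2-0.8*\j) {};
  \draw[->,dashed] (v\n\j) -- (z\p);
 }
 \draw[->] (z\n) -- (v\n1);
 \draw[->] (v\n1) -- (v\n2);
 \draw[->] (v\n2) -- (v\n3);
 \draw[->] (v\n3) -- (r\n);
 \draw[->] (z\n) -- (z\p);
 \draw[very thick] (r\n) -- (r\p);
}
\node at (10.5,1.6) {$\cdots$};
\end{tikzpicture}
\caption{The graph $L$ with $t_n=3$. Arrows show forward edges, spokes are dashed, and each thick edge stands for a copy of $K_4$.\label{fig:planar}}
\end{center}
\end{figure}

\subsection{The answer to H\"orsch's question}

\begin{thm}\label{thm:planar}
For every $\Delta\ge7$ there is a planar one-ended double tree of maximum degree $\Delta$ such that, in every factorization, each of the two trees has infinitely many leaves at vertices of degree $\Delta$. There is also a locally finite planar one-ended double tree that has no $c$-balanced factorization for any $c$.
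\end{thm}

\begin{proof}
We first check that $L$ is a double tree. Take a factorization $T_1,T_2$ of the rail. For odd $n$, put the $n$th rim in $T_1$, and put its spokes and the edge $z_nz_{n+1}$ in $T_2$. For even $n$ do the opposite. Each vertex outside the rail now has one forward edge in each $T_i$, and following these edges leads to the rail after finitely many steps. So $T_i$ is connected. If a cycle of $T_i$ had a vertex outside the rail, then the earliest such vertex would have two forward edges in $T_i$. So $T_i$ is a tree.

Now let $T_1,T_2$ be any factorization. Let $U$ consist of the first $u$ vertices in our order. Exactly $2u$ edges have an end in $U$, namely the forward edges of its vertices. Each $T_i$ contains at least $u$ of them, because it remains connected when $V\setminus U$ is contracted to a single vertex. Hence each contains exactly $u$. Comparing consecutive values of $u$, we see that every vertex outside the rail has exactly one forward edge in each tree.

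Fix $n$, and let $x_0,\dots,x_p$ be a path in $T_1$ from $x_0=z_n$ to the rail, with only $x_p$ in the rail. The edge $x_{p-1}x_p$ is the forward edge of $x_{p-1}$ in $T_1$. The preceding edge must therefore be a forward edge of $x_{p-2}$, and by induction the whole path runs forward. It ends with the last edge of the $h$th rim, for some $h\ge n$. The only forward edge that arrives at an interior vertex of a rim is the preceding edge of that rim. So the entire $h$th rim lies in $T_1$.

The other forward edges of $z_h,v_{h,1},\dots,v_{h,t_h}$ then lie in $T_2$. These are all the edges at $z_{h+1}$ except its own two forward edges. Therefore
\[d_{T_1}(z_{h+1})=1,\qquad d_{T_2}(z_{h+1})=t_h+2.\]
Since $n$ was arbitrary, this holds for infinitely many $h$, and the same is true with the trees interchanged. Vertices other than hubs have degree at most $7$. Taking $t_n=\Delta-3$ gives the first statement, and taking $t_n=n$ gives the second.
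\end{proof}

The degrees of two spanning trees at a vertex of degree $\Delta$ can differ by at most $\Delta-2$. Theorem \ref{thm:planar} shows that this trivial bound cannot be improved for infinite double trees of maximum degree $\Delta\geq 7$.

\section{Highly connected $k$-fold trees}\label{sec:connected}

The counting in Section \ref{sec:planar} relies on finite sets with few incident edges. In this section we force the same imbalance without small cuts.

\subsection{Blocks and traps}

Fix $k\geq 2$ and $m\ge2$, and put $p=\max\{m,2k\}$. Let $H$ be the graph on $\{1,\dots,mp(m+k+1)\}$ in which distinct integers are adjacent when they differ by at most $p$. It is $m$-connected, and it has edge-disjoint spanning trees $S_1,\dots,S_k$. Since its minimum degree is at least $m$, every edge lies on a path of length $m$.

The $m+k+1$ multiples of $mp$ are the {\it marked} vertices of $H$. They are pairwise at distance at least $m$. We divide them into $m$ {\it feet} $a_1,\dots,a_m$, $k$ {\it hands} $b_1,\dots,b_k$, and one {\it centre}. The unmarked vertices $1,\dots,m$ are called {\it seats}. A {\it block} is a copy of $H$.

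Let $Q=q_0q_1\cdots q_m$ be a path in a block $B$, and let $N\ge m$. A {\it trap of size $N$ on $Q$} consists of a new vertex $z$, the {\it hub}, and $N+1$ new blocks, namely $N$ {\it pockets} and one {\it anchor}. They are attached as follows.
\begin{enumerate}[(i)]
\item For each pocket and each $1\le i\le m$, subdivide the edge $q_{i-1}q_i$ by a new vertex, and identify this vertex with the foot $a_i$ of the pocket.
\item Identify the $m$ feet of the anchor with the $m$ seats of $B$.
\item Join $z$ to the hands $b_1,\dots,b_{k-1}$ of every pocket, and to all $k$ hands of the anchor.
\end{enumerate}
The hub has degree $(k-1)N+k$.

Let $N_1,N_2,\dots$ be integers, each at least $m$. Start with one block $B_0$, of {\it level} $0$. Given the blocks of level $\ell$, attach simultaneously a trap of size $N_{\ell+1}$ on every path of length $m$ in every one of them. The subdivision vertices on an edge may be placed in any order. The new traps, blocks and hubs have level $\ell+1$. Each edge of a block is subdivided a finite and positive number of times at the next stage, and never again. So the construction has a well-defined limit $G$, which is a simple graph.

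We regard each block as a subdivision of $H$ inside $G$, and call its original vertices {\it branch vertices}. An edge of $G$ has the level of the block that contains it, or of the hub at its end. The following facts are read off from the construction.
\begin{enumerate}[(a)]
\item Every vertex of $G$ is a hub or a branch vertex of some block.
\item Let $B$ have level $\ell$. If an edge outside $B$ meets $B$ at an unmarked branch vertex or at a subdivision vertex, then it has level $\ell+1$. No edge outside $B$ meets its centre, and at most one meets each hand, namely an edge to a hub of level $\ell$.
\item The degrees of all vertices other than hubs are bounded in terms of $k$ and $m$ alone.
\end{enumerate}
For (c), note that a seat is shared with one anchor for each path of length $m$ in $H$, and is not a seat of any of these anchors. In particular $G$ is locally finite.

\subsection{Forcing leaves}

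The proof of the following theorem is divided into Propositions \ref{prop:conn}, \ref{prop:factor} and \ref{prop:trap}.

\begin{thm}\label{thm:connected}
Let $k,m\ge2$. For every sufficiently large $N$ there is an $m$-connected $k$-fold tree of maximum degree $(k-1)N+k$ with the following property. If $T_1,\dots,T_k$ are edge-disjoint connected spanning subgraphs, then for each $i$ there are infinitely many vertices $z$ with
\[d_{T_i}(z)=1\qquad\text{and}\qquad d_{T_j}(z)=N+1\quad\text{for all }j\ne i.\]
There is also a locally finite $m$-connected $k$-fold tree in which no $k$ edge-disjoint connected spanning subgraphs are $c$-balanced for any $c$.
\end{thm}

\begin{proof}
The graph $G$ is $m$-connected by Proposition \ref{prop:conn}, and it is a $k$-fold tree by Proposition \ref{prop:factor}. For the first statement take $N_\ell=N$ for all $\ell$. By (c), the hubs have the maximum degree when $N$ is large, and Proposition \ref{prop:trap} provides the vertices $z$. For the second statement take $N_\ell=m+\ell$ and apply the same proposition.
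\end{proof}

\begin{prop}\label{prop:conn}
The graph $G$ is $m$-connected.
\end{prop}

\begin{proof}
Delete a set $X$ of fewer than $m$ vertices. Any two branch vertices of a block are joined within that block by $m$ internally disjoint paths. So the surviving branch vertices of each block lie in one component of $G-X$.

Consider a trap on $q_0\cdots q_m$ in a block $B$. Its anchor shares $m$ branch vertices with $B$, and one of them survives. For each pocket, the $m$ paths from $a_i$ to $q_i$ along the subdivided edges $q_{i-1}q_i$ are disjoint, and one of them avoids $X$. The hub has more than $m$ neighbours, all of which are branch vertices. By induction on the level and (a), the graph $G-X$ is connected.
\end{proof}

\begin{prop}\label{prop:factor}
The graph $G$ is a $k$-fold tree.
\end{prop}

\begin{proof}
We grow $k$ edge-disjoint trees $T_1,\dots,T_k$, each of which initially consists of the centre of $B_0$.

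The basic step is to {\it absorb} a block $B$. This is done at a time when no edge or subdivision vertex of $B$ belongs to any of the trees, and when the set $R_j$ of branch vertices of $B$ in $T_j$ is non-empty for every $j$. Delete edges from $S_j$ to obtain a spanning forest of $H$ with exactly one vertex of $R_j$ in each component, and add the subdivision of this forest to $T_j$. Then $T_j$ is still a tree, and it contains all branch vertices of $B$. Each unused edge of $H$ corresponds to a path $x_0x_1\cdots x_{s+1}$ of $B$ with $s\ge1$. Add $x_0\cdots x_s$ to $T_1$, and add the edge $x_sx_{s+1}$ to $T_2$. These are pendant paths, so $T_1$ and $T_2$ remain trees. Now every edge of $B$ lies in exactly one tree, and every subdivision vertex of $B$ lies in at least one.

First absorb $B_0$. Once a block has been absorbed, we treat each trap attached to it as follows.
\begin{enumerate}
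\item Absorb the anchor. This is possible because its feet lie in all the trees.
\item Give one of the $k$ edges between the hub and the anchor to each tree.
\item For each pocket, choose $i$ such that its foot $a_1$ lies in $T_i$. Give one of the $k-1$ edges between the hub and the pocket to each $T_j$ with $j\ne i$. Every tree now contains a branch vertex of the pocket, and we absorb it.
\end{enumerate}
Each hub edge is pendant at the moment when it is added. Proceeding level by level, we assign every edge of $G$ to exactly one tree. By (a), every vertex eventually belongs to every tree.
\end{proof}

\begin{prop}\label{prop:trap}
Let $T_1,\dots,T_k$ be edge-disjoint connected spanning subgraphs of $G$, and fix $i$. There are hubs $z$ of arbitrarily high level $\ell$ such that $d_{T_i}(z)=1$ and $d_{T_j}(z)=N_\ell+1$ for all $j\ne i$.
\end{prop}

\begin{proof}
Choose a block of level $n\ge1$, and let $P$ be a path in $T_i$ from its centre to the centre of $B_0$. Let $h$ be the largest level of an edge of $P$. By (b) the first edge has level $n$, so $h\ge n$.

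The path $P$ contains an edge of some block $B$ of level $h$. Indeed, if $P$ contains a hub edge of level $h$, then by (b) it continues from the hand of that edge into a block of level $h$. Let $P'$ be a maximal subpath of $P$ inside $B$ with at least one edge. Since $P$ has no edge of level $h+1$, fact (b) shows that both ends of $P'$ are marked vertices of $B$. So $P'$ is the subdivision of a path of length at least $m$ in $H$. Let $Q$ consist of the first $m$ edges of this path. Then the subdivision $\widetilde Q$ of $Q$ lies in $T_i$. Let $z$ be the hub of the trap on $Q$, which has level $\ell=h+1$.

For a pocket $K$ of this trap, let $W(K)$ consist of the vertices of $K$ and of all traps that descend from $K$. Every edge leaving $W(K)$ either lies in $\widetilde Q$ or is one of the $k-1$ edges from $K$ to $z$. Each of the $k-1$ subgraphs $T_j$ with $j\ne i$ has an edge leaving $W(K)$, and has no edge in $\widetilde Q$. So these subgraphs take the $k-1$ edges from $K$ to $z$, one each.

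Now let $W$ be the union of $\{z\}$ and the sets $W(K)$. Every edge leaving $W$ either lies in $\widetilde Q$ or is one of the $k$ edges from $z$ to the anchor. Each $T_j$ with $j\neq i$ therefore contains one of these $k$ edges. So does $T_i$, which needs an edge at $z$ and has none to a pocket. Hence each subgraph contains exactly one of them, and the degrees at $z$ are as stated.
\end{proof}

\section{One spare tree is sufficient}\label{sec:spare}

We now turn to the second main result. The spare tree has only countably many finite cuts. We first arrange that every forest crosses the corresponding cuts of the rest of the graph. After this, the forests can be reconnected using edges of the spare tree that avoid any given finite set of vertices.

\subsection{Exchanges far from a finite set}

The next lemma is a form of symmetric basis exchange \cite{Brualdi} for semi-trees, in which we also control where the exchange takes place.

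\begin{lem}[Distant Exchange Lemma]\label{lem:exchange}
Let $F_1,\dots,F_k$ be edge-disjoint semi-trees of a connected locally finite graph $G$. Let $C$ be an infinite cut that is disjoint from $F_i$, and let $U$ be a finite set of vertices. Then there is an edge $e\in C$ with no end in $U$ for which one of the following operations gives $k$ edge-disjoint semi-trees:
\begin{enumerate}[(i)]
\item add $e$ to $F_i$, and remove it from the forest that contained it, if there is one;
\item move $e$ from some $F_j$ to $F_i$, and move an edge $f$ with no end in $U$ from $F_i$ to $F_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be the finite set of edges with an end in $U$. By Lemma \ref{lem:determined}, only finitely many finite cuts $D$ satisfy $D\cap F_i\subseteq\Phi$. Choose $e\in C$ outside $\Phi$ and outside all of these cuts. Then $F_i+e$ is a forest, because $e$ is its only edge in $C$. Operation (i) works unless $e$ lies in some $F_j$ and $F_j-e$ is not a semi-tree.

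In that case there is a finite cut $D$ with $D\cap F_j=\{e\}$, and it is unique by Lemma \ref{lem:determined}. For any $f\in D\cap F_i$, the graph $F_j-e+f$ is a forest, because $f$ is its only edge in $D$. It is a semi-tree, because $D$ is the only finite non-empty cut missed by $F_j-e$.

It remains to find $f\in (D\cap F_i)\setminus\Phi$ such that $F_i-f+e$ is a semi-tree. Suppose that there is none. Then for each such $f$ there is a finite cut $D_f$ with $D_f\cap F_i=\{f\}$ and $e\notin D_f$. The symmetric difference of $D$ and all the $D_f$ is a finite cut. It contains $e$, and its intersection with $F_i$ is contained in $\Phi$. This contradicts the choice of $e$.
\end{proof}

\begin{prop}\label{prop:family}
Let $G$ be a locally finite graph with $k$ edge-disjoint spanning trees, and let $\mathcal C$ be a countable family of non-empty cuts. Then $G$ has $k$ edge-disjoint $(c_k+2)$-balanced forests, each of which meets every member of $\mathcal C$.
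\end{prop}

\begin{proof}
Start with the semi-trees $F_1,\dots,F_k$ of Proposition \ref{prop:semi} and with $U=\emptyset$. Enumerate the pairs $(C,i)$ in which $C\in\mathcal C$ is infinite and $1\le i\le k$, and treat them in turn. If the current $F_i$ meets $C$, add the ends of one edge of $F_i\cap C$ to $U$. Otherwise apply Lemma \ref{lem:exchange}, and add the ends of $e$, and of $f$ if it is used, to $U$.

An edge with an end in $U$ is never moved again. So each edge is moved at most once, and the sets $F_i$ converge. Every finite set of edges has its final assignment after finitely many steps. It follows that the limits are edge-disjoint semi-trees, and in particular they meet the finite members of $\mathcal C$. They meet the infinite members by construction.

The degrees at a given vertex change in at most one step, and in that step each of them changes by at most one. So the limits are $(c_k+2)$-balanced.
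\end{proof}

\subsection{Balancing with a spare tree}

\begin{thm}\label{thm:spare}
Every locally finite graph with $k+1$ edge-disjoint spanning trees has $k$ edge-disjoint spanning trees that are $(c_k+4)$-balanced. In particular, three edge-disjoint spanning trees yield two whose degrees differ by at most $8$ at every vertex.
\end{thm}

\begin{proof}
Let $T$ be one of the $k+1$ trees of $G$, and let $G_0$ be obtained from $G$ by deleting the edges of $T$. Put
\[\mathcal C=\{\delta_{G_0}(W) : \emptyset\ne W\subsetneq V,\ \delta_T(W)\text{ is finite}\}.\]
Since $T$ is connected, $\delta_T(W)$ determines $W$ up to complementation, and so $\mathcal C$ is countable. Its members are non-empty because $G_0$ is connected. Let $F_1,\dots,F_k$ be the forests given by Proposition \ref{prop:family} for $G_0$ and $\mathcal C$.

We enlarge these forests by edges of $T$. Fix a vertex $v_0$, enumerate the pairs $(v,i)$ with $v\in V$ and $1\le i\le k$, and treat them in turn. When $(v,i)$ is reached, let $U$ be the finite set of ends of the edges of $T$ used so far, and let $T'$ be the set of edges of $T$ with no end in $U$.

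We claim that $F_i\cup T'$ is connected. Otherwise there is a set $\emptyset\ne W\subsetneq V$ that is left by no edge of $F_i\cup T'$. Every edge of $\delta_T(W)$ then has an end in $U$, so $\delta_T(W)$ is finite. But then $\delta_{G_0}(W)\in\mathcal C$, and $F_i$ meets this cut, a contradiction.

Choose a path from $v$ to $v_0$ in $F_i\cup T'$. Add its edges in $T'$ to $F_i$ one at a time, omitting any that would create a cycle. The enlarged $F_i$ is a forest that joins $v$ to $v_0$.

In the limit we obtain $k$ edge-disjoint spanning trees. Each vertex receives edges of $T$ in at most one step. It then receives at most two, and they belong to the same tree. Hence the trees are $(c_k+4)$-balanced.
\end{proof}

By Theorem \ref{thm:connected}, the number $k+1$ cannot be replaced by $k$, whatever constant is allowed.

\subsection{Partitions of countable graphs}

The finite theorem of \cite{IPST} is stated for a partition of the whole edge set into connected subgraphs. In that form we may also allow vertices of infinite degree.

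\begin{cor}\label{cor:partition}
If a countable graph has $k+1$ edge-disjoint spanning trees, then its edge set can be partitioned into $k$ connected spanning subgraphs that are $(c_k+6)$-balanced.
\end{cor}

\begin{proof}
We first recall the well-known fact that the edges of a finite graph can be partitioned into $k$ classes that are $2$-balanced. Choose the classes $E_1,\dots,E_k$ to minimize $\sum_{v}\sum_i d_{E_i}(v)^2$, and suppose that $E_i$ and $E_j$ differ by at least $3$ at $v$. Consider the component of $E_i\cup E_j$ that contains $v$. If all its degrees are even, reassign its edges alternately along an Euler tour starting at $v$. Otherwise do the same along an Euler tour starting at an auxiliary vertex joined to the vertices of odd degree. The new difference is at most $2$ at $v$ and at most $1$ elsewhere in the component, so the sum decreases, a contradiction. By compactness the same fact holds for locally finite graphs.

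If $G$ is locally finite, take the trees of Theorem \ref{thm:spare} and distribute the remaining edges among them in this way.

For general $G$, put $c=c_k+6$. Let $P$ be the graph on $\mathbb N$ in which distinct integers are adjacent when they differ by at most $2k+1$. It has $k+1$ edge-disjoint spanning trees and maximum degree $4k+2$. Replace each vertex $v$ of infinite degree by a copy of $P$, and distribute the edges at $v$ so that each vertex of the copy receives exactly $k(4k+3+c)$ of them. The new graph is locally finite and has $k+1$ edge-disjoint spanning trees, so it has a $c$-balanced partition into $k$ connected spanning subgraphs.

At any vertex of a copy of $P$, some class has degree at least $4k+3+c$. Every class therefore has degree at least $4k+3$ there, and so contains an edge of $G$ at that vertex. Contracting the copies of $P$ gives a partition of $G$ into connected spanning subgraphs, each of which has infinite degree at every vertex of infinite degree.
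\end{proof}

\section{Further work and related questions}\label{sec:further}

\subsection{The order of the vertex additions}

Suppose that a locally finite graph is the union of an increasing sequence $J_1\subseteq J_2\subseteq\cdots$ of finite $k$-fold trees. Then it has a $c_k$-balanced factorization. To see this, take a pointwise limit of balanced factorizations of the $J_n$. A partition of the edges of $J_n$ into $k$ forests must consist of spanning trees of $J_n$, so the limit consists of spanning trees. In particular, a locally finite double tree can be balanced if it is built from a finite one by a sequence of vertex additions. The graph $L$ shows that this fails when the additions are ordered in the opposite direction. It would be interesting to characterize the $k$-fold trees that have a balanced factorization.

\subsection{Ends and connectivity}

The graph $L$ is one-ended but has a vertex of degree two, while the graphs of Section \ref{sec:connected} are highly connected but branch at every level. We do not know whether there are constants $m$ and $c$ such that every one-ended, $m$-connected, locally finite double tree has a $c$-balanced factorization.

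\subsection{Constants and larger graphs}

Any improvement of $c_k$ for finite graphs carries over to Theorem \ref{thm:spare} and Corollary \ref{cor:partition}. We have not tried to optimize the additive terms $4$ and $6$. We also leave open whether Theorem \ref{thm:spare} holds without local finiteness, and whether Corollary \ref{cor:partition} holds for uncountable graphs.

\end{document}
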